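\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib,hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\Cov}{\mathrm{cov}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\SI}{\mathrm{SI}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\indep}{\perp\!\!\!\perp}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{\bf Exact identified sets for natural effects under bridge score sensitivity models}
\author{Claude}
\date{Autonomous unpublished manuscript}

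\begin{document}
\maketitle

\begin{abstract}
Ohnishi and Li (2026) bound unmeasured mediator-outcome confounding on the additive scale in terms of a latent outcome variance and the strength of latent selection. Their bounds are sharp for one treatment arm and one stratum at a time, with the observed outcome law left free. We determine which natural direct and indirect effects are compatible with these sensitivity parameters and with the entire observed distribution. For a single baseline confounder, we find the optimal variance envelope for the net bias. Under their likelihood-ratio calibration we then obtain the exact bound in each stratum, in closed form, for every outcome law. As the likelihood-ratio cap tends to one, this bound is asymptotically half of theirs; for bounded outcomes the halving needs only their original assumptions. For a continuous mediator, the stratum bounds integrate to the endpoints of the identified set, because one confounder can be nearly extremal at all mediator values simultaneously. For a binary mediator, the identified set is given by a convex program in two variables. For a mediator with finitely many levels it is given by a finite-dimensional program, and computing its endpoints is NP-hard.
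\end{abstract}

\noindent{\it Keywords: causal mediation analysis; sensitivity analysis; bridge score; partial identification; convex order}

\section{Introduction}
\label{sec:intro}

Natural direct and indirect effects describe how much of a treatment effect is transmitted by a mediator. Randomizing the treatment does not identify them, since the mediator and the outcome may still share an unmeasured cause \citep{Imai2010}. A sensitivity analysis limits the strength of that cause and reports the effects that remain possible. Ideally it reports exactly those effects: every value in the reported interval should come from a population that obeys the stated limits and generates the observed data.

Earlier approaches use residual correlations \citep{Imai2010}, bias formulas \citep{VanderWeele2010}, confounding functions \citep{Tchetgen2012}, worst-case bounds \citep{Sjolander2009}, or risk ratio parameters \citep{Ding2016,SjolanderWaernbaum2024}. Our starting point is the additive analysis of \citet{OhnishiLi2026}. They stratify on the \emph{bridge score}, the pair of arm-specific mediator densities, and write the bias of the mediation formula as an average of $\Delta_0-\Delta_1$, with one correction $\Delta_a$ for each arm. Their main theorem is
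\begin{equation}
|\Delta_a|\le\sqrt{v_a\chi_a}\le\sqrt{v_a(\gamma_a-1)}.
\label{eq:OL}
\end{equation}
Here $v_a$ is the variance of the latent outcome regression. The parameters $\chi_a$ and $\gamma_a$ are the chi-square divergence and the largest likelihood ratio between the laws of the confounder after and before conditioning on the mediator. Their interval for the natural effects adds these bounds over arms and averages over strata.

Three constraints are absent from that calculation. First, the latent outcome laws must mix to the outcome law that is observed. Second, a baseline confounder has the same law and the same outcome regression in both arms, so the two corrections cannot vary independently. Third, given the confounder, the mediator probabilities must sum to one, which links different strata. \citet{OhnishiLi2026} prove aggregate sharpness over a rectangular class of correction functions. They note that a common latent model or a bounded support might narrow the interval, and do not determine by how much.

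This article determines the effect of all three constraints. Theorem~\ref{thm:envelope} gives the best envelope for $\Delta_0-\Delta_1$ that depends on the sensitivity parameters alone. Theorem~\ref{thm:closed} gives the exact bound for each observed outcome law under the likelihood-ratio calibration, and Proposition~\ref{prop:sep} does the same when the arms may have different confounders. Our main result, Theorem~\ref{thm:main}, shows that for a continuous mediator the third constraint costs nothing: integrating the stratum bounds gives the endpoints of the identified set. Its proof needs no smoothness and no restriction on the dimension of the covariates. Theorem~\ref{thm:finite} treats discrete mediators, where the third constraint matters. Table~\ref{tab:compare} summarizes the gains, and Appendix~\ref{app:position} discusses related work and the origin of the tools.

\begin{table}[h]
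\centering
\caption{Bounds on $|\Delta_0-\Delta_1|$ with likelihood-ratio cap $g$ in both arms, variance cap $\bar v$, and outcome range $[y_-,y_+]$. The last column assumes one baseline confounder; the entry for bounded outcomes also holds without that assumption.}
\label{tab:compare}
\small
\begin{tabular}{lll}
\toprule
 & \citet{OhnishiLi2026} & This paper\\
\midrule
Variance envelope & $2\sqrt{\bar v(g-1)}$ & $\sqrt{2\bar v g\min(1,g-1)}$\\
Outcome information used & Variance and range & Entire law\\
$g\downarrow1$, range $\R$ & $2\sqrt{\bar v(g-1)}$ & $\sim\sqrt{\bar v(g-1)}$\\
$g\downarrow1$, bounded outcome & $\sim2(g-1)(y_+-y_-)$ & $\sim(g-1)(y_+-y_-)$\\
Aggregate is sharp over & Rectangular class & Laws generating the data\\
\bottomrule
\end{tabular}
\end{table}

\section{Data structure, causal estimands and assumptions}
\label{sec:setup}

The observed data are $O=(X,A,M,Y)$, with covariates $X$, binary treatment $A$, mediator $M\in\calM$ and real outcome $Y$. All variables take values in standard Borel spaces. Let $f_a(m\mid x)$ be the density of $M$ given $(A=a,X=x)$ with respect to a $\sigma$-finite measure $\nu$. We call the mediator \emph{continuous} if $\nu$ has no atoms. Potential mediators and outcomes are $M(a)$ and $Y(a,m)$, the latter jointly measurable in $m$ and the unit. The target is $\theta=\E\{Y(1,M(0))\}$. With $\delta_a=\E(Y\mid A=a)$, the natural direct and indirect effects are $\theta-\delta_0$ and $\delta_1-\theta$, so it suffices to study $\theta$.

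\begin{assumption}[Consistency, positivity and randomization]
\label{ass:basic}
$M=M(A)$ and $Y=Y(A,M)$. Also $0<\PP(A=1)<1$, and $f_0$ and $f_1$ are positive on the same set. Treatment is jointly independent of $X$ and all potential mediators and outcomes.
\end{assumption}

The bridge score is $B(m,x)=(f_0(m\mid x),f_1(m\mid x))$. We treat two levels of stratification together: $S(m,x)=B(m,x)$, written $S=B$, and $S(m,x)=x$, written $S=X$. Put $S(m)=S(m,X)$. A \emph{stratum} is a pair $z=(m,s)$, and $b_a$ denotes the constant value of $f_a(m\mid x)$ on $\{x:S(m,x)=s\}$. Let $\Lambda_z$ be the law of $X$ given $S(m)=s$. Further conditioning on $(A=a,M=m)$ leaves this law unchanged \citep[Lemma~1]{OhnishiLi2026}. Thus, if $P_{m,x}$ is the law of $Y$ given $(A=1,M=m,X=x)$, the treated outcome law in stratum $z$ is
\[
P_z=\int P_{m,x}\,\Lambda_z(dx).
\]
Write $\mu(z)$ and $\sigma(z)$ for its mean and standard deviation, and $\omega$ for the law of $(M,S(M,X))$ given $A=0$. We assume $\int(|\mu|+\sigma)\,d\omega<\infty$. As usual, the law of $Y(1,m)$ given $M(a)=m$ means the regular conditional law of $Y(1,M(a))$. Define
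\[
\Delta_a(z)=\E\{Y(1,m)\mid M(a)=m,S(m)=s\}-\E\{Y(1,m)\mid S(m)=s\}.
\]
Iterated expectation gives the decomposition of \citet[Corollary~1]{OhnishiLi2026},
\begin{equation}
\theta=\theta_{\SI}+\int(\Delta_0-\Delta_1)\,d\omega,\qquad \theta_{\SI}=\int\mu\,d\omega .
\label{eq:decomp}
\end{equation}

\begin{assumption}[One baseline confounder]
\label{ass:latent}
There is a variable $U$, which may be appended to $X$ in the randomization condition, such that the following hold for both $a$ and almost every $z=(m,s)$. The law of $U$ given $\{M(a)=m,S(m)=s\}$ has a density $h_a$ with respect to the law $F$ of $U$ given $S(m)=s$. The law of $Y(1,m)$ given $\{M(a)=m,S(m)=s,U=u\}$ equals its law $K(\cdot\mid u)$ given $\{S(m)=s,U=u\}$.
\end{assumption}

Let $\psi(u)$ be the mean of $K(\cdot\mid u)$. Assumption~4 of \citet{OhnishiLi2026}, read literally, allows a different latent variable for each arm and mediator value. Assumption~\ref{ass:latent} requires one variable throughout, which is the usual meaning of a baseline confounder. Section~\ref{sec:sep} covers the literal reading. Every model that we construct under Assumption~\ref{ass:latent} also satisfies their conditional independence $Y(1,m)\indep M\mid A,S(m),U$, and its $U$ can be recoded as a scalar.

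\begin{assumption}[Sensitivity caps]
\label{ass:caps}
In almost every stratum,
\[
h_a\le g_a,\qquad \Var_F(h_a)\le c_a,\qquad \Var_F(\psi)\le\bar v(z)=k\sigma^2(z),
\]
and $Y(1,m)$ lies in a given closed interval $I(z)$ containing the support of $P_z$. The constants satisfy $1<g_a\le\infty$, $0<c_a<\infty$, $c_a\le g_a-1$ and $k>0$. The endpoints $y_-(z)\le y_+(z)$ of $I(z)$ are measurable and may be infinite.
\end{assumption}

The three caps bound $\gamma_a$, $\chi_a$ and $v_a$ in \eqref{eq:OL}. Since $h_a\le g_a$ implies $\Var_F(h_a)\le g_a-1$, the choice $c_a=g_a-1<\infty$ makes the chi-square cap redundant. We call this the \emph{likelihood-ratio model}; it is the residual budget calibration of \citet{OhnishiLi2026}. In that model their Theorems~2 and~3 give
\begin{equation}
|\Delta_0-\Delta_1|\le\sum_{a=0}^1\min\Bigl\{\sqrt{\bar v(g_a-1)},\ (y_+-y_-)\frac{g_a-1}{g_a}\Bigr\}.
\label{eq:OLsum}
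\end{equation}

We call $I$ \emph{minimal} if $I(z)$ is the closed convex hull of the support of $P_z$. Examples are $\R$ for a conditionally Gaussian outcome and $[0,1]$ for a binary outcome with $0<\mu<1$. Under latent positivity, $h_1>0$, the restriction to the minimal interval holds automatically, because $P_z=\E_F(h_1K)$.

The \emph{identified set} $\Theta$ consists of the values of $\theta$ over all full-data laws that satisfy Assumptions~\ref{ass:basic}--\ref{ass:caps} and generate the law of $O$.

\section{Sharp bounds within a stratum}
\label{sec:local}

In this section we fix a stratum and drop $z$ from the notation. The cap $\bar v$ may be any nonnegative number. The observed law $P$ restricts the latent regression through the convex order.

\begin{definition}[Admissible triple]
\label{def:adm}
Random variables $(h_0,h_1,\psi)$ on a common probability space are \emph{admissible} if
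\begin{enumerate}
\item[(i)] $\E h_a=1$, $0\le h_a\le g_a$ and $\Var(h_a)\le c_a$ for $a=0,1$;
\item[(ii)] $\psi\in I$ and $\Var(\psi)\le\bar v$;
\item[(iii)] $\E\{h_1\varphi(\psi)\}\le\int\varphi\,dP$ for every convex function $\varphi$.
\end{enumerate}
The \emph{value} of the triple is $\E\{(h_0-h_1)\psi\}=\E\{h_0(\psi-\mu)\}$. Let $D^+$ be the supremum, and $-D^-$ the infimum, of the values of admissible triples.
\end{definition}

\begin{lemma}[Compatibility with the observed outcome law]
\label{lem:compat}
Under Assumptions~\ref{ass:basic}--\ref{ass:caps}, $(h_0,h_1,\psi)$ is admissible under $F$ and has value $\Delta_0-\Delta_1$. Conversely, for every admissible triple there is an outcome kernel $K$ on $I$ with mean $\psi$ and $\E(h_1K)=P$.
\end{lemma}

Appendix~\ref{pf:compat} contains the proof. Thus $-D^-\le\Delta_0-\Delta_1\le D^+$. Replacing $Y$ by $-Y$ exchanges $D^+$ and $D^-$, so we give formulas for $D^+$ only.

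\subsection{A variance envelope for the net correction}

\begin{theorem}[Optimal variance envelope]
\label{thm:envelope}
Let
\[
\Gamma=c_0+c_1+2\min\bigl\{1,\ \sqrt{c_0c_1},\ (g_0-1)(g_1-1)\bigr\}.
\]
\begin{enumerate}
\item[(a)] $D^\pm\le\sqrt{\bar v\,\Gamma}$.
\item[(b)] For every choice of caps there is a law $P$, with $I=\R$, for which $D^+=\sqrt{\bar v\,\Gamma}$.
\item[(c)] If $I=\R$ and either $c_0c_1\ge1$ or $c_0\le c_1(g_0-1)^2$, then $D^\pm=\sqrt{\bar v\,\Gamma}$ for every $P$.
\end{enumerate}
\end{theorem}

See Appendix~\ref{pf:envelope}. The minimum in $\Gamma$ is the covariance bound of \citet{Hossjer2022}, applied to the two selection ratios. Adding \eqref{eq:OL} over arms gives the same expression with the minimum replaced by $\sqrt{c_0c_1}$. In the likelihood-ratio model, Theorem~\ref{thm:envelope} is therefore strictly better than that sum unless $(g_0-1)(g_1-1)=1$. Part (c) settles the pure chi-square model, $g_0=g_1=\infty$, when $I=\R$.

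\subsection{The exact bound under the residual budget calibration}

For weak selection the envelope can still be too wide, because attaining it may require a heavier tail than $P$ has. Let $P^{-1}$ be the quantile function of $P$, and put
\[
L(\tau)=\int_0^\tau\{\mu-P^{-1}(r)\}\,dr,\qquad p_a=1/g_a,\qquad q_a=1-p_a,\qquad t=p_0+p_1-1 .
\]

\begin{theorem}[Closed form for every outcome law]
\label{thm:closed}
Consider the likelihood-ratio model. If $t\le0$, then
\[
D^+=\min\bigl\{\sqrt{\bar v(g_0+g_1)},\ y_+-\mu\bigr\}.
\]
If $t>0$, put $w=q_0t$, $\Omega=g_1\bar v$, $\bar\alpha=p_1L(q_0/p_1)$ and $\bar\beta=q_1(y_+-\mu)$. Then
\begin{equation}
D^+=g_0\max\Bigl\{\alpha+\beta:\ 0\le\alpha\le\bar\alpha,\ \ 0\le\beta\le\bar\beta,\ \ \frac{\alpha^2}{w}+\frac{\beta^2}{q_1}\le\Omega\Bigr\}.
\label{eq:ellipse}
\end{equation}
With $\lambda=\sqrt{\Omega/(w+q_1)}$, this is the first applicable line of
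\[
D^+=\begin{cases}
g_0(\bar\alpha+\bar\beta), & \bar\alpha^2/w+\bar\beta^2/q_1\le\Omega,\\[2pt]
g_0\bigl\{\bar\alpha+\sqrt{q_1(\Omega-\bar\alpha^2/w)}\bigr\}, & \bar\alpha<\lambda w,\\[2pt]
g_0\bigl\{\bar\beta+\sqrt{w(\Omega-\bar\beta^2/q_1)}\bigr\}, & \bar\beta<\lambda q_1,\\[2pt]
\sqrt{\bar v(2g_0g_1-g_0-g_1)}, & \text{otherwise.}
\end{cases}
\]
In all cases $D^+$ is attained by a triple taking at most three values.
\end{theorem}

The proof is in Appendix~\ref{pf:closed}. The two terms in \eqref{eq:ellipse} are two ways of raising $\theta$. The term $\alpha$ comes from units with low outcomes who reach mediator value $m$ only under treatment. Their outcomes are observed, so $\alpha$ is limited by the lower tail of $P$. The term $\beta$ comes from units with high outcomes who reach $m$ only under control, and it is limited by $y_+$. Both draw on the same variance budget. The formula uses $P$ only through its mean and one tail mean.

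\subsection{Separate confounders for each arm and mediator value}
\label{sec:sep}

We now drop the requirement of a single confounder and work under the literal assumption of \citet{OhnishiLi2026}. Each pair $(a,m)$ has its own latent variable, which satisfies the two conditions on conditional laws in Assumption~\ref{ass:latent} within arm $a$. The caps are $\gamma_a\le g_a<\infty$ and $v_a\le\bar v_a$.

\begin{proposition}[Exact bound with separate confounders]
\label{prop:sep}
Let $I$ be bounded. Put $r=\min\{\sqrt{\bar v_1(g_1-1)},\,q_1(y_+-\mu)\}$. Let $R$ be the law on $\{y_-,y_+\}$ with mean $\mu+r/q_1$, and let $Q=p_1P+q_1R$. Then
\[
\Delta_0-\Delta_1\le D^+_{\sep}:=\min\Bigl\{r+\sqrt{\bar v_0(g_0-1)},\ \ g_0\int_{q_0}^1Q^{-1}(\tau)\,d\tau-\mu\Bigr\},
\]
and equality is attained by latent laws that reproduce $P$. If $I=\R$, the same holds with $D^+_{\sep}=\sum_a\sqrt{\bar v_a(g_a-1)}$. For a continuous mediator, the extreme values of $\theta$ in this model are $\theta_{\SI}\pm\int D^\pm_{\sep}\,d\omega$, where $D^-_{\sep}$ is defined by reflection.
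\end{proposition}

Appendix~\ref{pf:sep} gives the proof. With separate confounders, a continuous mediator and no range restriction, the interval of \citet{OhnishiLi2026} is therefore exact. A bounded outcome or a single confounder removes half of it near the null.

\begin{corollary}[Weak selection]
\label{cor:half}
In the likelihood-ratio model, fix a nondegenerate $P$ and $\bar v=\bar v_0=\bar v_1>0$, and let $g_0=g_1=g\downarrow1$. If $I=\R$, then $D^\pm\sim\sqrt{\bar v(g-1)}$. If $I$ is bounded and minimal, then $D^\pm\sim D^\pm_{\sep}\sim(g-1)(y_+-y_-)$. In both cases the ratio of $D^\pm$ to the bound \eqref{eq:OLsum} tends to $1/2$.
\end{corollary}

This is proved in Appendix~\ref{pf:half}.

\section{The identified set for the mediated mean}
\label{sec:global}

We return to Assumptions~\ref{ass:basic}--\ref{ass:caps}. Define
\[
\theta^-=\theta_{\SI}-\int D^-\,d\omega,\qquad\theta^+=\theta_{\SI}+\int D^+\,d\omega .
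\]
These are finite by Theorem~\ref{thm:envelope}. The functions $D^\pm$ are measurable in the cases where we prove sharpness; elsewhere the integrals may be read as upper integrals. To reach $\theta^+$, one confounder must be extremal in almost every stratum, while its mediator densities integrate to one in both arms and at every covariate value.

\subsection{Continuous mediators}

\begin{theorem}[Identified set]
\label{thm:main}
\leavevmode
\begin{enumerate}
\item[(a)] For every mediator, $\Theta\subseteq[\theta^-,\theta^+]$.
\item[(b)] Let the mediator be continuous and $S=X$. In the likelihood-ratio model, with any $I$, we have $\Theta=[\theta^-,\theta^+]$. Each value is attained by a structural equation model with independent errors.
\item[(c)] Let the mediator be continuous, let $S=B$ or $S=X$, and let $I$ be minimal. For arbitrary caps $(g_a,c_a,k)$, the closure of $\Theta$ is $[\theta^-,\theta^+]$. This remains true if the range restriction is replaced by latent positivity, $h_1>0$.
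\end{enumerate}
\end{theorem}

Appendices~\ref{pf:ab} and~\ref{pf:c} contain the proof. Together with Theorem~\ref{thm:closed}, this gives explicit endpoints for the natural effects under the residual budget calibration. In part (b), the confounder is a point on a circle and each mediator value uses a rotated copy of the extremal triple. That device does not extend to the bridge score, because the covariate values sharing a score change with $m$. For part (c) we assign independent coordinates of $U$ to small pieces of the mediator space. The error in the total mediator probability is then a martingale, which we stop before it becomes large.

\begin{remark}
Part (c) reproduces the law of all of $(X,A,M,Y)$, including any dependence of $Y$ on $X$ within a bridge score stratum. To do so, the construction lets $Y(1,m)$ depend on $X$ beyond $B(m,X)$ when $m=M(1)$. An assumption imposed at the bridge score level permits this. An analyst who wants ignorability given $(X,U)$ should use $S=X$.
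\end{remark}

\subsection{Mediators with finitely many levels}

Let $\calM$ be finite, let $\nu$ be counting measure, and suppose all $f_a(m\mid x)$ are positive. We take $S=X$ and use the likelihood-ratio model. If the mediator is binary, the caps at its two levels together confine $h_a$ to the interval with endpoints
\begin{equation}
\underline h_a=\max\{0,\ g_a-(g_a-1)/b_a\},\qquad\overline h_a=\min\{g_a,\ 1/b_a\}.
\label{eq:twosided}
\end{equation}
Let $h_0^*$ be the nondecreasing, and $h_1^*$ the nonincreasing, function on $[0,1)$ that has integral one and takes only the values $\underline h_a$ and $\overline h_a$. Their jumps cut $[0,1)$ into three intervals, or two if the jumps coincide. Let $\pi_i$ be the lengths of these intervals and $h_{ai}$ the values of $h_a^*$ on them. Define $D^+_{\bin}$ as the maximum of $\sum_i\pi_ih_{0i}(\psi_i-\mu)$ over nondecreasing $(\psi_i)$ in $I$ such that
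\begin{equation}
\Var_\pi(\psi)\le\bar v,\qquad
\sum_i\pi_ih_{1i}\psi_i=\mu,\qquad
\sum_{i\le j}\pi_ih_{1i}(\mu-\psi_i)\le L\Bigl(\sum_{i\le j}\pi_ih_{1i}\Bigr)\quad(j=1,2).
\label{eq:binprog}
\end{equation}
The equality eliminates one variable, leaving a convex program in at most two. Define $D^-_{\bin}$ by reflection.

\begin{theorem}[Discrete mediators]
\label{thm:finite}
\leavevmode
\begin{enumerate}
\item[(a)] For a binary mediator, $\Theta=[\theta_{\SI}-\int D^-_{\bin}\,d\omega,\ \theta_{\SI}+\int D^+_{\bin}\,d\omega]$.
\item[(b)] For any finite $\calM$ and any $x$, let $\mathcal V_a$ be the set of vertices of the polytope of probability vectors bounded coordinatewise by $g_af_a(\cdot\mid x)$. Every compatible value of $\E\{Y(1,M(0))\mid X=x\}$ is attained with $U=(V_0,V_1)\in\mathcal V_0\times\mathcal V_1$, where $V_a$ is the law of $M(a)$ given $U$.
\item[(c)] Suppose there are no covariates, $f_0=f_1=f$ has values in $N^{-1}\mathbb Z$, and each $P_m$ is uniform on $\{-1,1\}$. Take $I=[-1,1]$, $g_0=g_1=2$ and $k=1/4$, so that $\theta^+=1$. If some set of levels has probability $1/2$, then $\sup\Theta=1$. Otherwise $\sup\Theta\le1-1/(2N)$. Hence, with $f$ encoded in binary, computing $\sup\Theta$ to within $1/(5N)$ is NP-hard.
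\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{pf:finite}. By part (b), the conditional bounds are found by optimizing over the masses and the values of $\psi$ on a finite set, subject to Definition~\ref{def:adm} at each level. Part (c) shows that continuity cannot be dropped from Theorem~\ref{thm:main}. It also rules out an efficiently computable exact formula for general discrete mediators, unless $\mathrm P=\mathrm{NP}$.

\section{Illustration with the immigration framing analysis}
\label{sec:illustration}

\citet{OhnishiLi2026} analyze the experiment of \citet{Brader2008} with Gaussian working models for the mediator and the outcome. For a Gaussian outcome and $I=\R$, we have $L(\tau)=\sigma\phi\{\Phi^{-1}(\tau)\}$, where $\phi$ and $\Phi$ are the standard normal density and distribution function. With $g_0=g_1=g$, Theorem~\ref{thm:closed} gives $D^\pm(z)=d(k,g)\sigma(z)$ for a constant $d(k,g)$. By Theorem~\ref{thm:main}(c), the identified set has endpoints $\theta_{\SI}\pm d(k,g)\int\sigma\,d\omega$. Table~\ref{tab:gauss} lists the multipliers.

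\begin{table}[h]
\centering
\caption{Exact multiplier $d(k,g)$ for a Gaussian outcome. The multiplier $2\sqrt{k(g-1)}$ from \eqref{eq:OLsum} is in parentheses.}
\label{tab:gauss}
\begin{tabular}{lccc}
\toprule
$g$ & $k=0.25$ & $k=0.5$ & $k=1$\\
\midrule
1.01 & 0.069 (0.100) & 0.093 (0.141) & 0.124 (0.200)\\
1.1 & 0.235 (0.316) & 0.332 (0.447) & 0.464 (0.632)\\
1.25 & 0.395 (0.500) & 0.559 (0.707) & 0.791 (1.000)\\
2 & 1.000 (1.000) & 1.414 (1.414) & 2.000 (2.000)\\
3 & 1.225 (1.414) & 1.732 (2.000) & 2.449 (2.828)\\
\bottomrule
\end{tabular}
\end{table}

They report an indirect effect of about $0.59$ under sequential ignorability and an average residual scale of about $1.47$. At $(k,g)=(0.5,1.1)$, these figures give a lower limit of $-0.07$ from \eqref{eq:OLsum} and $0.10$ from the exact bound. With a single baseline confounder, the sign of the indirect effect is thus determined at this setting. This calculation uses their published summaries only, and ignores sampling error and the bounded scale of the outcome.

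For a bounded example, take a binary outcome with $\mu=1/2$, $k=1$ and $g=1.1$. The bound \eqref{eq:OLsum} equals $0.182$, whereas $D^\pm=D^\pm_{\sep}=0.100$.

\section{Discussion}
\label{sec:discussion}

The exact bounds use the same sensitivity inputs as those of \citet{OhnishiLi2026}. Under their calibration, the only additional observed quantities are a lower and an upper conditional tail mean. The bounds can therefore replace the envelope in their g-computation algorithm, provided the sensitivity prior is placed on the net correction. Our results concern the population law; we have not studied estimation.

Several cases remain incomplete. Outside Theorem~\ref{thm:envelope}(c), a binding chi-square cap leaves $D^\pm$ characterized by Definition~\ref{def:adm} without a closed form. At the bridge score level we identify the closure of $\Theta$ and do not claim that its endpoints are attained. At that level we also prove only validity when $I$ is larger than minimal or the mediator has atoms. Finally, our extremal mediator mechanisms can vary rapidly with $m$. Smoothness or monotonicity restrictions on them could narrow the interval, but would be additional assumptions.

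\appendix

\section{Relation to earlier sensitivity analyses}
\label{app:position}

The bridge score, the sensitivity parameters and their calibration are due to \citet{OhnishiLi2026}. Their Cauchy--Schwarz bound has the same form as the omitted variable bound of \citet{Chernozhukov2022}, who point out that such bounds may be conservative for a given observed law. \citet{Sjolander2024} studies the corresponding gap for risk ratio bounds on total effects. For mediation, \citet{Ding2016} and \citet{SjolanderWaernbaum2024} use risk ratio parameters, as do \citet{Chen2026} for principal stratification. Those models have no variance cap and are not nested with ours.

Tail means of the observed outcome law give the sharp bounds in the marginal sensitivity model \citep{DornGuo2023}, and \citet{Zhang2025} add an outcome restriction to that model. \citet{Frauen2023} extend such bounds to mediation but exclude mediator-outcome confounding. In a two-period treatment problem, \citet{Ohnishi2026} combines trimming with a latent assignment mechanism shared by two arms, and reduces the optimization to extreme assignments. Theorem~\ref{thm:finite}(b) is in the same spirit. To our knowledge, the identified sets in Theorems~\ref{thm:main} and~\ref{thm:finite} and the formulas in Theorem~\ref{thm:closed} and Proposition~\ref{prop:sep} are new.

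Several tools are borrowed. The covariance inequality behind Theorem~\ref{thm:envelope}, including its sharpness, is from \citet{Hossjer2022}; we reprove it because part (c) needs particular extremizers. Lemma~\ref{lem:compat} rests on \citet{Strassen1965}. The simultaneous bisection in Appendix~\ref{pf:ab} is a special case of the Lyapunov-type results in \citet{DWW1951}. Freezing a random walk at a threshold, as in Appendix~\ref{pf:c}, is a familiar device in discrepancy theory \citep{LovettMeka2015}.

\section{Proofs}

We use the following facts about the convex order \citep[Section~3.A]{Shaked2007}. If $G$ and $P$ have the same finite mean $\mu$, these are equivalent:
\begin{enumerate}
\item[(C1)] $\int\varphi\,dG\le\int\varphi\,dP$ for all convex $\varphi$;
\item[(C2)] $\int(y-r)_+\,dG\le\int(y-r)_+\,dP$ for all real $r$;
\item[(C3)] $\int_0^\tau\{\mu-G^{-1}(r)\}\,dr\le L(\tau)$ for all $\tau\in[0,1]$;
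\item[(C4)] $P=\int\tilde K(\cdot\mid y)\,G(dy)$ for a kernel such that $\tilde K(\cdot\mid y)$ has mean $y$ \citep{Strassen1965}.
\end{enumerate}
If $G$ has finite support, the left side of (C3) is piecewise linear. Since $L$ is concave, it is then enough to check (C3) at the breakpoints. Note also that replacing $\psi$ by $\mu+\lambda(\psi-\mu)$, for $\lambda\in[0,1]$, preserves admissibility and multiplies the value by $\lambda$. We call this \emph{shrinking}.

\subsection{Proof of Lemma~\ref{lem:compat}}
\label{pf:compat}

\begin{proof}
By Assumption~\ref{ass:latent}, the law of $Y(1,m)$ given $\{M(a)=m,S(m)=s\}$ is $\E_F(h_aK)$. For $a=1$ this is $P$, by consistency and randomization. Jensen's inequality gives (iii), and taking means gives $\Delta_0-\Delta_1=\E_F\{(h_0-h_1)\psi\}$. Conditions (i) and (ii) are Assumption~\ref{ass:caps}.

Conversely, apply (C4) to the $h_1$-weighted law of $\psi$. Take $K=\tilde K(\cdot\mid\psi)$ where $h_1>0$. Where $h_1=0$, take any law on $I$ with mean $\psi$, such as a point mass, or a Bernoulli law if the outcome is binary.
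\end{proof}

\subsection{Proof of Theorem~\ref{thm:envelope}}
\label{pf:envelope}

\begin{proof}
Write $G_a=g_a-1$.

\medskip\noindent\emph{Part (a).}
We have $\Cov(h_0,h_1)\ge-1$ because $h_0h_1\ge0$. If both $g_a$ are finite, $(g_0-h_0)(g_1-h_1)\ge0$ gives $\Cov(h_0,h_1)\ge-G_0G_1$. Also $\Cov(h_0,h_1)\ge-\sqrt{c_0c_1}$. Hence $\Var(h_0-h_1)\le\Gamma$. The value is $\Cov(h_0-h_1,\psi)$, so Cauchy--Schwarz proves (a).

\medskip\noindent\emph{Part (b).}
We construct $(h_0,h_1)$ satisfying (i) with $\Var(h_0-h_1)=\Gamma$.

\emph{Case 1: $c_0c_1\ge1$.} There are disjoint events $E_a$ of probabilities $1/(1+c_a)$. Take $h_a=(1+c_a)1_{E_a}$. The variances are $c_a$ and the covariance is $-1$.

\emph{Case 2: $c_0c_1<1$ and $\sqrt{c_0c_1}\le G_0G_1$.} Put $e=\min\{1/\sqrt{c_1},\,G_0/\sqrt{c_0}\}$. Let $Z$ take the values $e$ and $-1/e$ with mean zero, so that $\Var(Z)=1$. Take $h_0=1+\sqrt{c_0}Z$ and $h_1=1-\sqrt{c_1}Z$. At $Z=e$ the bounds $0\le h_a\le g_a$ hold by the choice of $e$. At $Z=-1/e$ they amount to $\sqrt{c_0c_1}\le1$, $c_0\le G_0$, $c_1\le G_1$ and $\sqrt{c_0c_1}\le G_0G_1$, all of which hold. The covariance is $-\sqrt{c_0c_1}$.

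\emph{Case 3: $c_0c_1<1$ and $G_0G_1<\sqrt{c_0c_1}$.} The numbers $c_a'=c_a/G_a^2$ have product greater than one. Let $h_a'$ be the variables of Case 1 for these numbers, and take $h_a=g_a-G_ah_a'$. Then $g_a\ge h_a\ge1-c_a/G_a\ge0$. The means are one, the variances are $c_a$ and the covariance is $-G_0G_1$.

In each case let $\psi=\psi_0+\sqrt{\bar v/\Gamma}\,(h_0-h_1)$ for a constant $\psi_0$. It has variance $\bar v$ and value $\sqrt{\bar v\Gamma}$. Condition (iii) holds if $P$ is the $h_1$-weighted law of $\psi$ convolved with a centered normal law.

\medskip\noindent\emph{Part (c).}
If $c_0c_1\ge1$, use Case 1. Otherwise $\sqrt{c_0c_1}\le c_1G_0\le G_0G_1$, so Case 2 applies, with $e=1/\sqrt{c_1}$. In both situations $\psi$ is constant on $\{h_1>0\}$. Choose $\psi_0$ to make this constant $\mu$. Then (iii) holds for every $P$ by Jensen's inequality. Reflection gives $D^-$.
\end{proof}

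\subsection{Proof of Theorem~\ref{thm:closed}}
\label{pf:closed}

We first show that the two arms should select opposite ends of the latent regression. The lemma allows two-sided bounds so that it also covers binary mediators.

\begin{lemma}[Reduction to three cells]
\label{lem:three}
Let $0\le\underline h_a<1<\overline h_a<\infty$. Let $h_0^*$ be nondecreasing and $h_1^*$ nonincreasing on $[0,1)$, each with integral one and values in $\{\underline h_a,\overline h_a\}$. Suppose $(h_0,h_1,\psi)$ satisfies (ii), (iii), $\E h_a=1$ and $\underline h_a\le h_a\le\overline h_a$. Then there is a nondecreasing $\psi^*$, constant on each interval where $(h_0^*,h_1^*)$ is constant, such that $(h_0^*,h_1^*,\psi^*)$ satisfies (ii) and (iii) and has at least the same value.
\end{lemma}

\begin{proof}
Let $\psi'$ be the quantile function of $\psi$. Among weights with mean one and values in $[\underline h_a,\overline h_a]$, the weighted mean of a nondecreasing function of $\psi$ is largest when $\overline h_a$ is placed on the largest values of $\psi$. It is smallest when $\overline h_a$ is placed on the smallest values. Together with (iii), this gives
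\[
\int h_0^*\psi'\ge\E(h_0\psi),\qquad\int h_1^*\psi'\le\mu,\qquad\int h_1^*(\psi'-r)_+\le\int(y-r)_+\,dP\quad(r\in\R).
\]
By continuity, there is $s\in[-\infty,\mu]$ such that $\psi''=\max(\psi',s)$ satisfies $\int h_1^*\psi''=\mu$. For $r\ge s$, replacing $\psi'$ by $\psi''$ does not change the third inequality. For $r<s$,
\[
\int h_1^*(\psi''-r)_+=\mu-r\le\int(y-r)_+\,dP .
\]
Hence (iii) holds for $(h_1^*,\psi'')$ by (C2). Moreover $\psi''\in I$ and $\psi''\ge\psi'$. Its variance is at most that of $\psi'$, since $\max(\cdot,s)$ is $1$-Lipschitz. Finally, let $\psi^*$ be the average of $\psi''$ on each interval. This preserves the value and, by Jensen's inequality, (ii) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Throughout, $h_0^*=g_01_{[q_0,1)}$ and $h_1^*=g_11_{[0,p_1)}$. These satisfy (i).

\medskip\noindent\emph{Case $t\le0$.}
Here $(g_0-1)(g_1-1)\ge1$, so $\Gamma=g_0+g_1$. The upper bound follows from Theorem~\ref{thm:envelope} and $\psi\le y_+$. Let $d$ be the claimed value. On the intervals $[0,p_1)$, $[p_1,q_0)$ and $[q_0,1)$, give $\psi$ the values $\mu$, $\mu+dp_0/(p_0+p_1)$ and $\mu+d$. Its variance is $d^2/(g_0+g_1)\le\bar v$, and it equals $\mu$ where $h_1^*>0$. The triple is admissible and has value $d$.

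\medskip\noindent\emph{Case $t>0$.}
Apply Lemma~\ref{lem:three} with $\underline h_a=0$ and $\overline h_a=g_a$. The three intervals have lengths $q_0$, $t$ and $q_1$, where $q_0+t=p_1$. A nondecreasing step function with $\int h_1^*\psi=\mu$ takes the values
\[
\mu-\alpha/q_0,\qquad\mu+\alpha/t,\qquad\mu+\beta/q_1
\]
for some $\alpha,\beta\ge0$. For any $\alpha,\beta\ge0$, this function has value $g_0(\alpha+\beta)$ and variance
\[
\frac{\alpha^2}{q_0}+\frac{\alpha^2}{t}+\frac{\beta^2}{q_1}-\beta^2=p_1\Bigl(\frac{\alpha^2}{w}+\frac{\beta^2}{q_1}\Bigr).
\]
Its $h_1^*$-weighted law has two atoms, the lower of mass $q_0/p_1$. By (C3), condition (iii) is equivalent to $\alpha\le\bar\alpha$, and by (C4) it then puts the first two values in $I$. The third value is in $I$ exactly when $\beta\le\bar\beta$. This proves \eqref{eq:ellipse} and attainment.

If the corner $(\bar\alpha,\bar\beta)$ is feasible, it is optimal. Otherwise the Lagrange conditions give $\alpha=\min(\bar\alpha,\lambda'w)$ and $\beta=\min(\bar\beta,\lambda'q_1)$, with $\lambda'$ chosen to make the quadratic constraint an equality. This yields the other three lines. For the last, use $w+q_1=p_0(q_0+q_1)$.
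\end{proof}

\subsection{Proof of Proposition~\ref{prop:sep}}
\label{pf:sep}

\begin{proof}
\emph{Upper bound.}
Let $Q'$ be the law of $Y(1,m)$ given $S(m)=s$, which is the same in both arms by randomization. Let $P_0$ be its law given also $M(0)=m$. The likelihood-ratio caps give $P\le g_1Q'$ and $P_0\le g_0Q'$. Thus $Q'=p_1P+q_1R'$ for a probability law $R'$ on $I$, and $-\Delta_1=q_1(\int y\,dR'-\mu)$. By \eqref{eq:OL} and $\int y\,dR'\le y_+$, we get $-\Delta_1\le r$. A second use of \eqref{eq:OL} gives the first term of the minimum. When $I=\R$, this is the whole bound.

Let $I$ be bounded. The mean of $R'$ is at most that of $R$. Bounding the convex nondecreasing function $(y-\zeta)_+$ by its chord on $I$ gives $\int(y-\zeta)_+\,dR'\le\int(y-\zeta)_+\,dR$. Hence
\[
\int y\,dP_0\le\zeta+g_0\int(y-\zeta)_+\,dQ'\le\zeta+g_0\int(y-\zeta)_+\,dQ .
\]
At $\zeta=Q^{-1}(q_0)$ the right side is $g_0\int_{q_0}^1Q^{-1}$. Since $\Delta_0-\Delta_1=\int y\,dP_0-\mu$, this gives the second term.

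\medskip\noindent\emph{Attainment in a stratum.}
Let $U_a$ be Bernoulli$(p_a)$ and $h_a=g_aU_a$. For such a latent variable, $v_a=\Delta_a^2/(g_a-1)$. Give the outcome law $P$ when $U_1=1$ and law $R$ when $U_1=0$. Its marginal law is $Q$, and $\Delta_1=-r$.

Let $Q^{\rm top}$ be the law of $Q^{-1}(\tau)$ for $\tau$ uniform on $(q_0,1)$. Choose $\lambda\in[0,1]$ so that $P_0=\lambda Q^{\rm top}+(1-\lambda)Q$ has mean $\mu+D^+_{\sep}$. Since $P_0\le g_0Q$, we can couple $U_0$ with the outcome so that the outcome has law $P_0$ given $U_0=1$. Then $\Delta_0=D^+_{\sep}-r$, and both variance caps hold.

If $I=\R$, take $r=\sqrt{\bar v_1(g_1-1)}$ and let $R$ be uniform on two points symmetric about $\mu+r/q_1$. The mean of $Q^{\rm top}$ tends to infinity as the points move apart, so the same construction applies.

\medskip\noindent\emph{Attainment for a continuous mediator.}
Draw $X$, and then $M(0)$ and $M(1)$ independently given $X$, from the observed laws. The two mediators differ almost surely. Using one auxiliary uniform variable for all $m$, generate $(U_{0,m},U_{1,m},Y(1,m))$ as follows. For $m\notin\{M(0),M(1)\}$, use the joint law just constructed for the stratum $(m,S(m))$. For $m=M(0)$, use that law conditioned on $U_0=1$. For $m=M(1)$, set both latent variables to one and draw the outcome from $P_{m,X}$. Draw $Y(0,m)$ from the observed control-arm law given $(m,X)$, and draw $A$ independently.

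For each fixed $m$ the first case has probability one. Given $\{M(a)=m,S(m)=s\}$, we have $U_{a,m}=1$, and the outcome has law $P_0$ if $a=0$ and $P$ if $a=1$. So the model reproduces the law of $O$ and attains $D^+_{\sep}$ in almost every stratum. Reflection gives the lower endpoint.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:half}}
\label{pf:half}

\begin{proof}
For $g<2$ we have $t>0$, $g\bar\alpha=L(g-1)$ and $g\bar\beta=(g-1)(y_+-\mu)$. If $I=\R$, then \eqref{eq:ellipse} gives
\[
g\sqrt{\bar v(g-1)}\le D^+\le g\sqrt{\bar v(g-1)}+L(g-1).
\]
By Cauchy--Schwarz, $L(\tau)^2\le\tau\int_0^\tau(\mu-P^{-1})^2=o(\tau)$, which proves the first claim.

If $I$ is bounded and minimal, then $L(\tau)\sim\tau(\mu-y_-)$. So $\bar\alpha^2/w+\bar\beta^2/q_1\to0$, and eventually
\[
D^+=L(g-1)+(g-1)(y_+-\mu)\sim(g-1)(y_+-y_-).
\]
In Proposition~\ref{prop:sep}, eventually $r=q_1(y_+-\mu)$ and $R$ is the point mass at $y_+$. The second term of the minimum is then the smaller one, and equals this same expression. Reflection handles the lower bounds.
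\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(a) and (b)}
\label{pf:ab}

We first record how to assemble a model when $S=X$. Suppose we are given a law for $U$, and measurable admissible triples and kernels $K$ as in Lemma~\ref{lem:compat} for each $(m,x)$, with
\begin{equation}
\int h_a(u;m,x)f_a(m\mid x)\,\nu(dm)=1\qquad\text{for both $a$ and almost all }(u,x).
\label{eq:normalize}
\end{equation}
Draw $(X,U)$. Given these, draw $M(0)$ and $M(1)$ independently, with densities $h_af_a$. Set $Y(1,m)=K^{-1}(V\mid U;m,X)$, where $K^{-1}$ is the quantile function and $V$ is an independent uniform variable. Generate $Y(0,m)$ in the same way from the observed control-arm law given $(m,X)$, and draw $A$ independently. This is a structural equation model with independent errors. It reproduces the law of $O$ because $\E h_a=1$ and $\E(h_1K)=P_{m,x}$. It satisfies Assumptions~\ref{ass:basic}--\ref{ass:caps}, and $\theta-\theta_{\SI}$ is the $\omega$-integral of the values of the triples.

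\begin{proof}
Part (a) follows from \eqref{eq:decomp} and Lemma~\ref{lem:compat}. We prove (b) in two steps.

\medskip\noindent\emph{Step 1: a common uniform coordinate.}
We construct a Borel function $\zeta(m,x)$ that is uniform on $[0,1]$ under both $f_0(\cdot\mid x)$ and $f_1(\cdot\mid x)$, for each $x$. Identify $\calM$ with a Borel subset of $\R$. Suppose the sections $E_x$ of a Borel set have the same positive mass under both laws. Let $J_x$ be the distribution function of $f_1(\cdot\mid x)$ conditioned on $E_x$. For $s\in[0,1/2]$, put
\[
E_x^s=\{m\in E_x:s\le J_x(m)<s+1/2\}.
\]
Each such set has half of the $f_1$-mass of $E_x$. Its $f_0$-mass is continuous in $s$, because $f_0$ is absolutely continuous with respect to $f_1$. The $f_0$-masses at $s=0$ and $s=1/2$ sum to that of $E_x$. So there is a least $s=s(x)$ at which $E^s_x$ bisects both laws, and $s(x)$ is Borel. Bisect repeatedly, starting from $\calM$, and let the successive choices of half be the binary digits of $\zeta$.

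\medskip\noindent\emph{Step 2: rotation.}
Let $U$ be uniform on $[0,1)$ and independent of $X$. In stratum $(m,x)$, evaluate the extremal triple of Theorem~\ref{thm:closed} at $U+\zeta(m,x)$ modulo one. Rotation does not change the law of the triple. The functions $h_a^*$ are the same in all strata and have integral one, so Step 1 gives \eqref{eq:normalize}.

The kernels can be written down, and are measurable in $(m,x)$. If $t\le0$, use $P$ where $h_1^*>0$. If $t>0$, let $P^{\rm lo}$ and $P^{\rm hi}$ be the normalized parts of $P$ below and above quantile level $q_0/p_1$. On the first two intervals use $(1-\kappa)P+\kappa P^{\rm lo}$ and $(1-\kappa)P+\kappa P^{\rm hi}$, where $\kappa=\alpha/\bar\alpha$ and $0/0=0$. Where $h_1^*=0$, use the point mass at $\psi$.

The assembled model has $\theta=\theta^+$. Shrinking, with each kernel replaced by its mixture with $P$, gives all of $[\theta_{\SI},\theta^+]$. Reflection gives $[\theta^-,\theta_{\SI}]$.
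\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(c)}
\label{pf:c}

We first replace admissible triples by a countable family that is stable under perturbation. A \emph{design} is a pair of positive step functions $\rho_0(\tau)$ on $[0,1)$ and $\rho_1(\tau,y)$ on $[0,1)\times\R$. They have finitely many rational breakpoints and rational values, and satisfy
\[
\int_0^1\rho_0(\tau)\,d\tau=1,\qquad\int_0^1\rho_1(\tau,y)\,d\tau=1\quad\text{for all }y .
\]
For a law $P$, a design induces the triple
\[
h_0=\rho_0,\qquad h_1=\int\rho_1(\cdot,y)\,P(dy),\qquad\psi=\frac1{h_1}\int y\,\rho_1(\cdot,y)\,P(dy)
\]
on $[0,1)$. This triple satisfies (iii) by Jensen's inequality, and $\psi\in I$. Call the design \emph{strict} if $\sup h_a<g_a$, $\Var(h_a)<c_a$ and $\Var(\psi)<\bar v$. A strict design induces an admissible triple.

\begin{lemma}[Approximation by designs]
\label{lem:design}
If $P$ is nondegenerate, $I$ is minimal and $\bar v>0$, then $D^+$ is the supremum of the values of strict designs.
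\end{lemma}

\begin{proof}
We modify a given admissible triple in four steps, each of which changes its value by an arbitrarily small amount.

\medskip\noindent\emph{Step 1: slack for $\psi$ and $h_0$.}
For $\lambda<1$ close to one, replace $\psi$ by $\mu+\lambda(\psi-\mu)$ and $h_0$ by $1+\lambda(h_0-1)$. Now $h_0\ge1-\lambda$. The variance caps on $\psi$ and $h_0$ hold with slack, as does the cap $g_0$ if it is finite. Since $\mu$ is interior to $I$, $\psi$ lies in a closed interval contained in the interior of $I$.

\medskip\noindent\emph{Step 2: slack for $h_1$.}
Choose $\kappa\in(1,g_1)$ so close to one that $\kappa^2<(2\kappa-1)(1+c_1)$. Multiply all probabilities by $1-\delta$, and add a point $*$ of probability $\delta$ at which $(h_0,h_1,\psi)=(1,\kappa,\mu)$. Away from $*$, multiply $h_1$ by $(1-\kappa\delta)/(1-\delta)<1$. The new $h_1$-weighted law of $\psi$ is a mixture of the old one and the point mass at $\mu$, so (iii) persists. Also
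\[
\E h_1^2\le\kappa^2\delta+(1+c_1)\frac{(1-\kappa\delta)^2}{1-\delta}
=1+c_1+\delta\{\kappa^2-(2\kappa-1)(1+c_1)\}+O(\delta^2).
\]
For small $\delta$, all finite caps therefore hold with slack.

\medskip\noindent\emph{Step 3: finitely many cells.}
Form one cell from $*$ and the set $\{|\psi|>n\}$. Divide the remaining points into finitely many cells on which $\psi$ varies by at most $1/n$. Replace $h_a$ by its cell averages. Replace $\psi$ by its $h_1$-weighted cell averages, using the ordinary average on a cell where $h_1$ vanishes. By Jensen's inequality, (iii) and the slack for $h_a$ persist. As $n\to\infty$, the value of $\psi$ on the cell containing $*$ tends to $\mu$, because $\E(h_1|\psi|)<\infty$. Hence the new $\psi$ converges to the old one in $L^2$. Since $h_0\in L^2$, the variance and the value converge.

\medskip\noindent\emph{Step 4: positivity.}
Index the cells by $i$, with probabilities $\pi_i>0$. Lemma~\ref{lem:compat} gives laws $K_i$ with means $\psi_i$ and $\sum_i\pi_ih_{1i}K_i=P$. If $h_{1i}>0$, then $K_i$ has a bounded density $\kappa_i$ with respect to $P$. If $h_{1i}=0$, we may choose $K_i$ as a mixture of $P(\cdot\mid Y<\psi_i)$ and $P(\cdot\mid Y>\psi_i)$, because $\psi_i$ is interior to the minimal interval. This law also has a bounded density $\kappa_i$. Put
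\[
\rho_1(i,y)=\frac{(h_{1i}+\epsilon)\,\kappa_i(y)}{1+\epsilon\sum_j\pi_j\kappa_j(y)} .
\]
Then $\sum_i\pi_i\rho_1(i,y)=1$ for $P$-almost every $y$. The induced $h_1$ is positive, and the induced $(h_1,\psi)$ tends to $(h_{1i},\psi_i)_i$ as $\epsilon\downarrow0$.

Fix a small $\epsilon$ and represent the cells by intervals of $[0,1)$. Because the induced $h_1$ is positive, the induced triple is continuous in $(\pi_i)$, $(h_{0i})$ and $\rho_1(i,\cdot)\in L^2(P)$. Approximate the probability vectors $(\pi_i)$ and $(\pi_ih_{0i})$ by positive rational ones. Approximate the probability vector $(\pi_i\rho_1(i,y))_i$ in $L^2(P)$ by one whose entries are positive rational step functions of $y$. The result is a strict design with nearly the original value.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By part (a) and reflection, it suffices to approximate every point of $[\theta_{\SI},\theta^+]$.

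\medskip\noindent\emph{Step 1: a uniform choice of designs.}
If $\sigma(z)=0$, then $D^+(z)=0$. Since there are countably many designs, Lemma~\ref{lem:design} shows that $D^+$ is Borel. Fix $\eta\in(0,1)$. In each stratum with $D^+(z)>0$, choose the first strict design in a fixed enumeration whose value $T(z)$ is at least $(1-\eta)D^+(z)$.

Let $\calM_C\uparrow\calM$ be sets of finite $\nu$-measure. For $C\ge2$, let $\calZ_C$ be the set of these strata in which
\begin{gather*}
m\in\calM_C,\qquad b_a\le C,\qquad 1/C\le\rho_a\le C,\\
\sup h_a\le g_a-1/C,\qquad\Var(h_a)\le c_a-1/C,\qquad\Var(\psi)\le(k-1/C)\sigma^2(z).
\end{gather*}
These sets increase to $\{D^+>0\}$, and $\omega$ has no atoms. Hence the numbers $\int_{\calZ}T\,d\omega$, as $\eta$, $C$ and the Borel set $\calZ\subseteq\calZ_C$ vary, are dense in $[0,\int D^+d\omega]$. Fix one such choice. Outside $\calZ$, use the design $\rho_0=\rho_1=1$. We will construct a model with $\theta$ arbitrarily close to $\theta_{\SI}+\int_{\calZ}T\,d\omega$.

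\medskip\noindent\emph{Step 2: a stopped martingale.}
Fix $0<\epsilon<1/(4C)$. Divide $\calM_C$ into sets $J_1,\dots,J_n$ of equal $\nu$-measure. Let $U$ be uniform on $[0,1)^n$ and independent of $X$. Below, $z$ stands for $(m,S(m,x))$. For $m\in J_j$, write $\rho_a(u,y;z)$ for the design of stratum $z$ evaluated at $\tau=u_j$; the function $\rho_0$ does not involve $y$.

Start with $H_{a,0}=0$. Recursively in $j$, let $e_{j-1}(u,x)$ be the indicator that $|H_{a,i}(u,x)|>\epsilon$ for some $a$ and some $i\le j-1$. For $m\in J_j$, define
\[
G_z=\Bigl\{u:\int e_{j-1}(u,x')\,\Lambda_z(dx')\le\epsilon\Bigr\},\qquad
\xi(u;m,x)=\{1-e_{j-1}(u,x)\}\,1\{u\in G_z\},
\]
and
\[
H_{a,j}(u,x)=H_{a,j-1}(u,x)+\int_{J_j}\!\int\xi(u;m,x)\{\rho_a(u,y;z)-1\}\,P_{m,x}(dy)\,f_a(m\mid x)\,\nu(dm).
\]
For $m\notin\calM_C$, put $\xi=0$.

For $m\in J_j$, $\xi$ depends on $u$ only through $u_1,\dots,u_{j-1}$, while $\rho_a-1$ integrates to zero in $u_j$. So for each $x$ the sequence $H_{a,j}(U,x)$ is a martingale with mean zero. The integrand vanishes off $\calZ$, and on $\calZ$ we have $|\rho_a-1|\le C$ and $f_a(m\mid x)=b_a\le C$. The increments are therefore bounded by $\delta_n=C^2\nu(\calM_C)/n$, \emph{for every} $x$. Choose $n$ with $\delta_n\le\epsilon$ and $2n\delta_n^2\le\epsilon^4$. Kolmogorov's maximal inequality gives $\PP\{e_j(U,x)=1\}\le\epsilon^2$ for all $j$ and $x$. By Fubini's theorem and Markov's inequality,
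\begin{equation}
\PP(U\notin G_z)\le\epsilon\qquad(z\in\calZ).
\label{eq:good}
\end{equation}
Once $e_j(u,x)=1$, all later increments at $(u,x)$ vanish. Thus $|H_{a,n}|\le2\epsilon$ everywhere.

\medskip\noindent\emph{Step 3: the full-data law.}
Define
\[
W_a(u,y;m,x)=1+\xi(u;m,x)\{\rho_a(u,y;z)-1\}-H_{a,n}(u,x).
\]
Then $1/(2C)\le W_a\le C+1$, and $W_0$ does not involve $y$. By construction,
\begin{equation}
\int W_a\,du=1,\qquad\iint W_a\,P_{m,x}(dy)\,f_a(m\mid x)\,\nu(dm)=1 .
\label{eq:margins}
\end{equation}
Given $(X,U)=(x,u)$, draw $M(0)$ with density $W_0f_0$. Independently, draw $(M(1),Y^\dagger)$ from $W_1P_{m,x}(dy)f_1(m\mid x)\nu(dm)$. These are probability laws by the second identity in \eqref{eq:margins}. By the first, integrating out $u$ returns the observed laws given $X$. Define
\[
\tilde h_a(u;z)=\iint W_a\,P_{m,x}(dy)\,\Lambda_z(dx),\qquad
K(dy\mid u;z)=\frac1{\tilde h_1(u;z)}\int W_1\,P_{m,x}(dy)\,\Lambda_z(dx).
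\]
Set $Y(1,M(1))=Y^\dagger$. For $m\ne M(1)$, set $Y(1,m)=K^{-1}(V\mid U;m,S(m))$, with an independent uniform $V$. Generate $Y(0,m)$ and $A$ as in Appendix~\ref{pf:ab}. The law of $O$ is reproduced and Assumption~\ref{ass:basic} holds.

We check Assumption~\ref{ass:latent}. The law $F$ is uniform. Since $f_a$ is constant within a stratum, Bayes' rule shows that $U$ has density $\tilde h_a$ given $\{M(a)=m,S(m)=s\}$. It also shows that $Y^\dagger$ has law $K(\cdot\mid u;z)$ given $\{M(1)=m,S(m)=s,U=u\}$. Because $\nu$ has no atoms, $M(1)\ne M(0)$ almost surely, and $M(1)\ne m$ almost surely for each fixed $m$. So $K(\cdot\mid u;z)$ is also the law of $Y(1,m)$ given $\{S(m)=s,U=u\}$, with or without conditioning on $M(0)=m$. Finally, $\tilde h_1>0$, and $K$ has a uniformly bounded density with respect to $P_z$. This gives latent positivity, the range restriction and integrability.

\medskip\noindent\emph{Step 4: the caps and the value.}
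Let $\tilde\psi$ be the mean of $K$, and let $(h_0,h_1,\psi)$ be the triple induced by the design of $z$. Constants in $O(\cdot)$ depend only on $C$.

Suppose $z\in\calZ$, $m\in J_j$ and $u\in G_z$. Then $W_a-\rho_a=-e_{j-1}(\rho_a-1)-H_{a,n}$. Its $L^2$ norm under $P_{m,x}(dy)\Lambda_z(dx)$ is at most $C\sqrt\epsilon+2\epsilon$. Integrate it against $1$ and against $y-\mu$, and apply Cauchy--Schwarz. Since $h_1,\tilde h_1\ge1/(2C)$ and $|\psi-\mu|\le C^2\sigma$, we obtain
\[
|\tilde h_a(u)-h_a(u_j)|=O(\sqrt\epsilon),\qquad|\tilde\psi(u)-\psi(u_j)|=O(\sqrt\epsilon)\,\sigma(z).
\]
In all other cases $|W_a-1|\le2\epsilon$, and so
\[
|\tilde h_a(u)-1|\le2\epsilon,\qquad|\tilde\psi(u)-\mu|\le4\epsilon\,\sigma(z).
\]

Outside $\calZ$, the last display implies all three caps once $\epsilon$ is small in terms of $(g_a,c_a,k)$. On $\calZ$ we have $\tilde h_a\le\max\{\sup h_a+O(\sqrt\epsilon),\,1+2\epsilon\}$. By \eqref{eq:good}, also
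\[
\|\tilde h_a-h_a\|_{L^2(du)}=O(\sqrt\epsilon),\qquad\|\tilde\psi-\psi\|_{L^2(du)}=O(\sqrt\epsilon)\,\sigma(z).
\]
The slack $1/C$ from Step 1 therefore gives Assumption~\ref{ass:caps} in all strata at once, for small $\epsilon$. The same estimates give
\[
\Delta_0-\Delta_1=\int\tilde h_0(\tilde\psi-\mu)\,du=T(z)1_{\calZ}(z)+O(\sqrt\epsilon)\,\sigma(z).
\]
Integrate with respect to $\omega$ and let $\epsilon\downarrow0$. This proves the first claim. The second follows because latent positivity implies the minimal range restriction, and the constructed laws satisfy latent positivity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}
\label{pf:finite}

\begin{proof}
\emph{Part (a).}
Condition \eqref{eq:normalize} reads
\[
b_ah_a(u;m)+(1-b_a)h_a(u;1-m)=1 .
\]
Both ratios lie in $[0,g_a]$ exactly when $h_a(u;m)$ lies in the interval \eqref{eq:twosided}. Lemma~\ref{lem:three} and (C3) therefore give $\Delta_0-\Delta_1\le D^+_{\bin}$. The feasible set in \eqref{eq:binprog} is compact and nonempty, so the maximum is attained.

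The last display defines a decreasing affine map from the interval \eqref{eq:twosided} for level $1$ onto that for level $0$, and this map fixes the point $1$. It therefore carries $h_a^*(u;1)$ to $h_a^*(1-u;0)$ for almost every $u$. Take $U$ uniform on $(0,1)$. Use the optimal triple for level $1$ at $U$, and the optimal triple for level $0$ at $1-U$. Then \eqref{eq:normalize} holds. Maximizers and kernels can be chosen measurably in $x$, outside a null set, by the Jankov--von Neumann selection theorem \citep[Theorem~18.1]{Kechris1995}. The assembly in Appendix~\ref{pf:ab} attains the upper endpoint. Shrinking and reflection give the rest of the interval.

\medskip\noindent\emph{Part (b).}
Fix $x$ and a compatible model. The vector $(f_a(m\mid x)h_a(U;m))_m$ lies in the stated polytope. Given $U$, draw a vertex $V_a$ whose conditional mean is this vector. Put
\[
h_a'(m)=V_a(m)/f_a(m\mid x),\qquad\psi'(m)=\E\{\psi(U;m)\mid V_0,V_1\}.
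\]
Then $h_a'$ satisfies (i) and \eqref{eq:normalize}. At each level,
\[
\E(h_a'\psi')=\E(h_a'\psi)=\E(h_a\psi),\qquad\E\{h_1'\varphi(\psi')\}\le\E\{h_1'\varphi(\psi)\}=\E\{h_1\varphi(\psi)\}
\]
for convex $\varphi$. Conditioning also preserves (ii). The new triples are admissible and have the same values, so they assemble into the required model.

\medskip\noindent\emph{Part (c).}
Here $\mu=0$, $\bar v=1/4$ and $t=0$, so $\theta^+=1$ by Theorem~\ref{thm:closed}. Suppose $f(E)=1/2$ for a set $E$ of levels. Let $U$ be Bernoulli$(1/2)$. Put $h_0(1;m)=2\cdot1_E(m)$, $h_0(0;m)=2\cdot1_{E^c}(m)$, $h_1=2-h_0$ and $\psi=h_0/2$. These triples are admissible, satisfy \eqref{eq:normalize} and have value one. Hence $1\in\Theta$.

Suppose no such set exists. Let $h\in[0,2]^{\calM}$ satisfy $\sum_mf(m)h(m)=1$, and put $E=\{m:h(m)>1\}$. Since $h(2-h)\ge|h-2\cdot1_E|$,
\[
1-\sum_mf(m)\{h(m)-1\}^2=\sum_mf(m)h(m)\{2-h(m)\}\ge|1-2f(E)|\ge1/N .
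\]
Apply this to $h_a(U;\cdot)$ and take expectations, to get $\sum_mf(m)\Var\{h_a(U;m)\}\le1-1/N$. By \eqref{eq:OL} and concavity of the square root,
\[
\theta\le\frac12\sum_{a=0}^1\sum_mf(m)\sqrt{\Var\{h_a(U;m)\}}\le\sqrt{1-1/N}\le1-\frac1{2N}.
\]
Given positive integers $n_m$ with sum $N$, take $f(m)=n_m/N$. An approximation of $\sup\Theta$ to within $1/(5N)$ decides whether some of the $n_m$ sum to $N/2$. This is the partition problem, which is NP-complete \citep{Karp1972}.
\end{proof}

\end{document}
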